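\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\lk}{\mathrm{lk}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Local connectivity without filters]
{Local connectivity of right-angled Coxeter group boundaries without filters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the criterion of Mihalik, Ruane and Tschantz for all $\cat(0)$ boundaries of a right-angled Coxeter group to be locally connected.
\end{abstract}

\maketitle

\centerline{0. Introduction}

\medskip

This note contains a new proof of the main theorem of Mihalik, Ruane and Tschantz \cite{MRT}. It uses only standard facts about Coxeter groups and $\cat(0)$ spaces, and assumes none of the lemmas of that paper. Numbered references to \cite{MRT} are to the 2025 version.

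The subject begins with word hyperbolic groups. Bestvina and Mess \cite{BM} showed that the boundary of a one-ended hyperbolic group is locally connected if it has no global cut point, and Swarup \cite{Swarup}, building on work of Bowditch, ruled such points out. Nothing so general holds for $\cat(0)$ groups. The one-ended group $F_2\times\mathbb Z$ acts geometrically on the product of a tree and a line, and the boundary of this space is the suspension of a Cantor set. Mihalik and Ruane \cite{MR} traced this failure of local connectivity to a type of amalgam decomposition. Moreover, one group can have non-homeomorphic $\cat(0)$ boundaries \cite{CK}, so a positive result has to deal with every space on which the group acts.

To state the theorem we need some terminology. Let $(G,S)$ be a right-angled Coxeter system with $S$ finite. Its {\it presentation graph} $\Gamma$ has vertex set $S$, with two distinct generators adjacent when they commute. For $A\subset S$, let $\lk(A)$ be the set of vertices adjacent to every vertex of $A$. A set $C\subset S$ {\it separates} if $\Gamma-C$ has more than one component. A {\it product separator} is a separating set $A\cup B$ with $B\subset\lk(A)$ and with $\langle A\rangle$ and $\langle B\rangle$ infinite. A {\it virtual factor separator} is a triple $(C,C_1,K)$ of subsets of $S$ such that $C$ separates, $C_1\subset C$ generates a subgroup of finite index in $\langle C\rangle$, and $K\subset\lk(C_1)$ generates an infinite group.

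\medskip

\noindent{\bf Main Theorem} (Mihalik--Ruane--Tschantz){\bf .} {\it Let $(G,S)$ be a right-angled Coxeter system with $G$ one-ended. Assume that $\Gamma$ has neither a product separator nor a virtual factor separator, and that $S$ cannot be partitioned into two commuting sets which both generate infinite groups. If $G$ acts geometrically on a $\cat(0)$ space $X$, then $\partial X$ is locally connected.}

\medskip

The original proof approximates two nearby rays of $X$ by Cayley graph geodesics with a common initial segment, and spans these by an infinite planar diagram called a {\it filter}. A case analysis bounds the time that a branch of a spanning tree of the filter can spend in a product subgroup, and van Kampen diagrams convert this bound into control of geodesics. Filters are also the tool used by Cordes and Levcovitz \cite{CL} for Morse boundaries, and by Mu \cite{Mu} for the boundary of the Davis complex with its product regions coned off. Camp and Mihalik \cite{CM} removed the hypothesis on product separators for groups with no $\mathbb Z^3$ subgroup; we do not reprove their result.

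Our proof replaces the filter with one explicit operation. Call a subset of $S$ {\it large} if it lies in no finite special subgroup and in no product of two infinite special subgroups. For $g\in G$, let $F(g)$ consist of the elements $gw$, where the word $w$ extends $g$ geodesically, repeats no letter, and uses a large set of letters. We prove two things:
\begin{enumerate}
\item $F$ carries connected subsets of the Cayley graph to connected subsets.
\item If $h$ is reached from $g$ by applying $F$ enough times, then the $\cat(0)$ geodesic from a basepoint $x_0$ to $hx_0$ passes uniformly close to $gx_0$.
\end{enumerate}
The first is an induction on the number of unused letters, and takes the place of the filter and its analysis \cite[Lemmas 5.5--5.9]{MRT}. The second comes from the pigeonhole principle, and takes the place of the van Kampen argument \cite[Lemma 5.10]{MRT}. Since $F$ can be applied to any edge path, we never straighten a path to a Cayley geodesic or arrange common initial segments, which is the work of \cite[Section 4]{MRT}. The Finite Index Lemma of \cite{MRT} is not needed either.

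Several ideas are borrowed. From \cite{MRT} come the plan of taking the limit of connected sets that are steered away from product subgroups, the use of paths in $\Gamma$ to link the forward edges at a vertex, and the principle that far apart geodesics with the same endpoints produce commuting sets of letters. Pushing a path outward again and again goes back to \cite{BM}, and is done with truncated filters in \cite{Mu}. Lemma \ref{bracket} is a form of the bound on {\it bracket numbers} due to Mihalik and Tschantz \cite{MT}.

Sections 1 and 2 collect background and restate the hypotheses on $\Gamma$. Section 3 compares paths in $X$ with edge paths. Statements (1) and (2) are proved in Section 4, and the Main Theorem is deduced from them in Section 5.

\section{Preliminaries on right-angled Coxeter groups}

We first recall the standard facts that we use, and then put the hypotheses of the Main Theorem into a convenient form.

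Let $\Lambda$ be the Cayley graph of $(G,S)$, in which $g$ and $gs$ are joined by one edge labeled $s$. Write $|g|$ for word length, and put $\ell=\#S$. A set of vertices of $\Lambda$ or $\Gamma$ is {\it connected} if the subgraph it spans is connected. A {\it clique} is a set of pairwise adjacent vertices of $\Gamma$, possibly empty. Thus $\langle A\rangle$ is finite exactly when $A$ is a clique, and a geodesic word whose letters form a clique has length at most $\ell$.

The following is the right-angled case of Tits' solution of the word problem \cite[Section 3.4]{Davis}.

\begin{thm}\label{tits}
\begin{enumerate}
\item If the word $v$ is geodesic, $s\in S$, and $vs$ is not geodesic, then $s$ occurs in $v$ and is adjacent to every letter of $v$ after its last occurrence.
\item Two geodesic words for the same element differ by a sequence of swaps $ss'\to s's$, with $s$ and $s'$ adjacent in $\Gamma$.
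\end{enumerate}
\end{thm}

A {\it reflection} is a conjugate of a generator. The {\it wall} of a reflection $r$ is the set of edges $\{g,gs\}$ with $gsg^{-1}=r$, and we identify $r$ with its wall. Distinct generators have distinct images in the abelianization of $G$, so all edges of a wall have the same label. We call it the {\it label} of the wall.

\begin{thm}\label{walls}
\begin{enumerate}
\item Removing the edges of a wall from $\Lambda$ leaves two components, and each removed edge joins one to the other. An edge path is geodesic if and only if it crosses no wall twice.
\item Any three vertices of $\Lambda$ have a median, that is, a vertex which lies on a geodesic between each two of them.
\end{enumerate}
\end{thm}

For (1) see \cite[Chapters 3 and 4]{Davis}. Part (2) holds in the $1$-skeleton of any $\cat(0)$ cube complex \cite{Chepoi}, and $\Lambda$ is the $1$-skeleton of such a complex \cite[Chapter 12]{Davis}.

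Let $N(g)$ be the set of walls separating $1$ from $g$. A geodesic from $g$ to $h$ crosses exactly the walls in the symmetric difference of $N(g)$ and $N(h)$. So $|g|=\#N(g)$, and $g$ lies on a geodesic from $1$ to $h$ if and only if $N(g)\subset N(h)$. In that case we write $g\le h$. The median of $1$, $g$ and $h$ is denoted $g\wedge h$. It is on the same side of each wall as at least two of these three vertices, so
$$N(g\wedge h)=N(g)\cap N(h).$$

\begin{lemma}\label{cross}
Let $g\le h$ and $m\le h$. If $r\in N(g)-N(m)$ and $r'\in N(m)-N(g)$, then the labels of $r$ and $r'$ are adjacent in $\Gamma$.
\end{lemma}

\begin{proof}
A geodesic from $1$ to $h$ through $g$ crosses $r$ before $r'$, and one through $m$ crosses $r'$ before $r$. Pass from the first to the second by swaps. A swap $ss'\to s's$ changes the sequence of walls crossed only by transposing two consecutive walls, labeled $s$ and $s'$. Some swap must transpose $r$ and $r'$.
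\end{proof}

\begin{defn}[Small and large]
A set $T\subset S$ is {\em small} if it is a clique, or if $T\subset A\cup B$ where $B\subset\lk(A)$ and neither $A$ nor $B$ is a clique. Otherwise $T$ is {\em large}.
\end{defn}

Subsets of small sets are small. The next observation is implicit in \cite[Lemma 5.4]{MRT}.

\begin{lemma}\label{enlarge}
If $T$ is small and $Q\subset\lk(T)$ is a clique, then $T\cup Q$ is small.
\end{lemma}

\begin{proof}
If $T$ is a clique, so is $T\cup Q$. Otherwise take $A$ and $B$ as in the definition. One of $T\cap A$ and $T\cap B$, say $T\cap A$, is not a clique. Then $B\cup Q\subset\lk(T\cap A)$, and the two non-cliques $T\cap A$ and $B\cup Q$ cover $T\cup Q$.
\end{proof}

The hypotheses of the Main Theorem enter only through the following lemma. Compare the {\it wide-avoidant} condition of \cite{CL}, and the equivalences recorded in \cite[Section 2]{Mu}.

\begin{lemma}\label{graph}
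Under the hypotheses of the Main Theorem, $S$ is large, and for every small $T$ the set $S-T$ is connected and has at least two elements.
\end{lemma}

\begin{proof}
Suppose a small set $T$ separates. If $T$ is a clique, then $G$ is a non-trivial amalgam over the finite group $\langle T\rangle$, and so is not one-ended. Otherwise take $A$ and $B$ as in the definition. If neither $T\cap A$ nor $T\cap B$ is a clique, then $T$ is a product separator. If one of them, say $T\cap A$, is a clique, then $(T,T\cap B,A)$ is a virtual factor separator. Hence no small set separates.

The set $S$ is large, because $G$ is infinite and $S$ has no partition into two commuting non-cliques. It remains to exclude $S-T=\{s\}$ with $T$ small. In that case $s\notin\lk(T)$ by Lemma \ref{enlarge}, so some $s'\in T$ is not adjacent to $s$. But then the small set $T-\{s'\}$ separates.
\end{proof}

\section{$\cat(0)$ boundaries and shadows}

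This section records what we need about the cone topology. The background is in \cite[Chapters II.2, II.6 and II.8]{BH}.

Let $(X,d)$ be a proper $\cat(0)$ space with basepoint $x_0$. The metric is convex: $t\mapsto d(c(t),c'(t))$ is a convex function for any two constant speed geodesics $c$ and $c'$. In particular, for any isometry $r$, the displacement $d(x,rx)$ is convex along geodesics.

The space $\overline X=X\cup\partial X$ is compact and metrizable. For $z\in\overline X$, let $[x_0,z]$ be the segment or ray from $x_0$ to $z$, and let $z(t)$ be its point at distance $t$ from $x_0$. A neighborhood basis at $\xi\in\partial X$ is given by the sets
$$U(\xi,R,\epsilon)=\{z\in\overline X : d(x_0,z)>R,\ d(z(R),\xi(R))<\epsilon\},$$
where boundary points are at infinite distance from $x_0$.

\begin{defn}[Shadow]
For $x\in X$ and $\rho\ge0$, the {\em shadow} $O(x,\rho)$ is the set of all $z\in\overline X$ such that $[x_0,z]$ contains a point at distance at most $\rho$ from $x$.
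\end{defn}

\begin{lemma}\label{shadow}
Let $\rho\ge 0$ and $\xi\in\partial X$.
\begin{enumerate}
\item If $x'\in[x_0,x]$, then $O(x,\rho)\subset O(x',\rho)$.
\item Each neighborhood of $\xi$ in $\overline X$ contains $O(\xi(t),\rho)$ for all sufficiently large $t$.
\item If $y_n,y_n'\in X$, $y_n\to\xi$ and $d(y_n,y_n')\le\rho$, then $y'_n\to\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p\in[x_0,z]$ and $d(p,x)\le\rho$, then by convexity every point of $[x_0,x]$ is within $\rho$ of $[x_0,p]$.

(2) If $d(z(t'),\xi(t))\le\rho$, then $|t-t'|\le\rho$, so $d(z(t'),\xi(t'))\le2\rho$. For $t>R+\rho$, convexity gives $d(z(R),\xi(R))\le 2\rho R/(t-\rho)$, and this bound tends to $0$ as $t\to\infty$.

(3) Fix $t$. For all sufficiently large $n$ we have $y'_n\in O(y_n,\rho)\subset O(y_n(t),\rho)\subset O(\xi(t),\rho+1)$. Now apply (2).
\end{proof}

\section{Two lemmas on tracking}

From now on $G$ acts geometrically (properly and cocompactly by isometries) on the $\cat(0)$ space $X$. Then $X$ is proper, and each set
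$$G_R=\{a\in G: d(x_0,ax_0)\le R\}$$
is finite. Put $\mu=\max_{s\in S}d(x_0,sx_0)$. The two lemmas below are all that we need to pass between $X$ and $\Lambda$. The first is the usual approximation of a path by an edge path.

\begin{lemma}\label{follow}
There is a constant $\delta$ with the following property. For every path $\gamma:[0,1]\to X$ there are parameters $0=t_0\le\dots\le t_p=1$ and vertices $k_0,\dots,k_p$ of $\Lambda$, with consecutive vertices equal or adjacent, such that $d(k_jx_0,\gamma(t_j))\le\delta$ for all $j$. If $\gamma$ runs from $x_0$ to $hx_0$, we can take $k_0=1$ and $k_p=h$.
\end{lemma}

\begin{proof}
Choose $D$ so that every point of $X$ is within $D$ of $Gx_0$. Cut $\gamma$ into pieces of diameter at most $1$, and choose an orbit point within $D$ of each division point, using the prescribed elements at the ends if there are any. Consecutive choices $ax_0$ and $bx_0$ satisfy $a^{-1}b\in G_{2D+1}$. So $a$ and $b$ are joined by an edge path of length at most $L=\max\{|g|:g\in G_{2D+1}\}$. Concatenate these edge paths, giving the vertices between $a$ and $b$ the parameter of $a$. Then $\delta=D+\mu L$ works.
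\end{proof}

We say that $k_0,\dots,k_p$ {\it follows} $\gamma$. Such a sequence need not be geodesic when $\gamma$ is, but the following weaker statement is enough for us (compare \cite{MT}).

\begin{lemma}\label{bracket}
There is a constant $\kappa$ such that, whenever $1=k_0,\dots,k_p=h$ follows the geodesic $\gamma$ from $x_0$ to $hx_0$, we have $\#(N(k_j)-N(h))\le\kappa$ for all $j$.
\end{lemma}

\begin{proof}
Let $r\in N(k_j)-N(h)$. This wall separates $k_j$ from both $1$ and $h$, so there are indices $a\le j\le b$ such that each of $k_a$ and $k_b$ is an endpoint of an edge of the wall. Since $r$ interchanges the ends of such an edge, it moves $k_ax_0$ and $k_bx_0$ by at most $\mu$. Hence it moves $\gamma(t_a)$ and $\gamma(t_b)$ by at most $\mu+2\delta$. By convexity the same bound holds at $\gamma(t_j)$, so $r$ moves $k_jx_0$ by at most $\mu+4\delta$. Thus $k_j^{-1}rk_j\in G_{\mu+4\delta}$, and we may take $\kappa=\#G_{\mu+4\delta}$.
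\end{proof}

\section{The Pushing Process}

In this section and the next, $(G,S)$ satisfies the hypotheses of the Main Theorem. We define the operation $F$, show that it preserves connectedness, and then show that its iterates push each vertex into a shadow of uniform radius.

\begin{defn}[Move]
A {\em move} at $g\in G$ is a word $w=s_1\cdots s_j$, with $j\ge0$, whose letters are pairwise distinct and which satisfies $|gw|=|g|+j$. The move is {\em small} or {\em large} according as the set $\{s_1,\dots,s_j\}$ is. For $g\in G$ and $P\subset G$, put
$$F(g)=\{gw : w\text{ is a large move at }g\},\qquad F(P)=\bigcup_{g\in P}F(g).$$
\end{defn}

An initial subword of a move is a move. If $h\in F(g)$, then $g\le h$, the set $N(h)-N(g)$ has between $1$ and $\ell$ elements, and the labels of these walls form a large set.

\begin{lemma}\label{next}
Let $w$ be a small move at $g$, and let $E$ be the set of $s\in S$ such that $ws$ is a move at $g$. Then $E$ is connected and has at least two elements. If $s,s'\in E$ are distinct, then $wss'$ is a move at $g$.
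\end{lemma}

\begin{proof}
Let $T$ be the set of letters of $w$, and let $v$ be a geodesic word for $gw$ that ends in $w$. Then $E=S-(T\cup Q)$, where $Q$ is the set of $q\in S-T$ such that $vq$ is not geodesic. By Theorem \ref{tits}(1), each $q\in Q$ occurs in $v$, necessarily before $w$, and is adjacent to all letters after its last occurrence. So $Q$ is a clique contained in $\lk(T)$. By Lemma \ref{enlarge} the set $T\cup Q$ is small, and Lemma \ref{graph} gives the first assertion.

If $s,s'\in E$ are distinct and $vss'$ is not geodesic, then by Theorem \ref{tits}(1) some occurrence of $s'$ in $v$ commutes with all later letters. Then $vs'$ is not geodesic, contrary to $s'\in E$.
\end{proof}

\begin{lemma}\label{connected}
If $P\subset G$ is non-empty and connected, then so is $F(P)$.
\end{lemma}

\begin{proof}
First consider a single vertex $g$. For a move $w$ at $g$, let $F_w$ be the set of elements $gw'$, where $w'$ is a large move at $g$ that begins with $w$. We show that $F_w$ is non-empty and connected, by downward induction on the length of $w$. For the empty move, this says that $F(g)$ is non-empty and connected.

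Suppose $w$ is large, as it is when its length is $\ell$. Then every move beginning with $w$ is large. So $F_w$ contains $gw$, and each $gw'\in F_w$ is joined to $gw$ within $F_w$ by removing letters from the end of $w'$.

Suppose $w$ is small, and take $E$ from Lemma \ref{next}. Then
$$F_w=\bigcup_{s\in E}F_{ws},$$
and by induction each $F_{ws}$ is non-empty and connected. If $s,s'\in E$ are adjacent in $\Gamma$, then $F_{ws}$ and $F_{ws'}$ both contain $F_{wss'}=F_{ws's}$, which is non-empty by induction. Since $E$ is non-empty and connected, so is $F_w$.

It remains to see that $F(g)$ meets $F(gs)$ for every edge $\{g,gs\}$ of $\Lambda$. We may assume $|gs|=|g|+1$. By Lemma \ref{next}, any small move at $gs$ can be extended by a letter other than $s$. Starting with the empty move, we thus obtain a large move $w$ at $gs$ in which $s$ does not occur. Then $sw$ is a large move at $g$, and $gsw\in F(g)\cap F(gs)$.
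\end{proof}

Write $F^n$ for the $n$th iterate of $F$.

\begin{lemma}\label{close}
There is a constant $\rho$ such that $F^n(g)x_0\subset O(gx_0,\rho)$ for all $g\in G$ and all $n>\ell$.
\end{lemma}

\begin{proof}
Let $h\in F^n(g)$, and choose $g=g_0\le g_1\le\dots\le g_n=h$ with $g_i\in F(g_{i-1})$. Take a sequence from $1$ to $h$ that follows $[x_0,hx_0]$. Since $|g|\le|h|$, it contains a vertex $k$ with $|k|=|g|$. The point $kx_0$ is within $\delta$ of $[x_0,hx_0]$, so it suffices to bound the distance from $g$ to $k$ in $\Lambda$.

Put $m=k\wedge h$. By Lemma \ref{bracket}, $|k|-|m|\le\kappa$. For $0\le i\le n$, let
\begin{align*}
A_i&=\{\text{labels of walls in }N(g_i)-N(m)\},\\
B_i&=\{\text{labels of walls in }N(m)-N(g_i)\}.
\end{align*}
The sets $B_i$ form a decreasing sequence of subsets of $S$, so $B_{i-1}=B_i$ for some $i$ with $1\le i\le \ell+1$. Fix this $i$. A wall in $N(g_i)-N(g_{i-1})$ has its label in $A_i$ if it is not in $N(m)$, and in $B_{i-1}=B_i$ if it is. Therefore $A_i\cup B_i$ is large. But $B_i\subset\lk(A_i)$ by Lemma \ref{cross}, so one of $A_i$ and $B_i$ must be a clique.

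Put $u=g_i\wedge m$. Geodesics from $u$ to $g_i$ and from $u$ to $m$ have letter sets $A_i$ and $B_i$ respectively, so one of them has length at most $\ell$. The second is no longer than the first, because $|m|\le|k|=|g|\le|g_i|$. Hence $|m|-|u|\le\ell$.

Now travel from $g$ to $k$ by geodesics along the chain
$$g\le g_i\ge u\le m\le k.$$
Word length increases along at most $\ell(\ell+1)+\ell+\kappa$ edges of this path. Since $|g|=|k|$, it decreases along equally many. So the path has length at most $2(\ell^2+2\ell+\kappa)$, and we may take $\rho=\delta+2\mu(\ell^2+2\ell+\kappa)$.
\end{proof}

\section{Proof of the Main Theorem}

We join two nearby rays by a path and use $F$ to push that path to infinity.

\begin{proof}[Proof of the Main Theorem]
Let $\xi\in\partial X$, and let $V$ be a closed neighborhood of $\xi$ in $\overline X$. Put $\sigma=\rho+\delta$, with $\rho$ from Lemma \ref{close}. By Lemma \ref{shadow}(2) there is $t>0$ with $O(\xi(t),\sigma+1)\subset V$.

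\medskip

\noindent{\it Claim:} Every $\eta\in\partial X$ with $d(\eta(t),\xi(t))<1$ lies with $\xi$ in a connected subset of $V\cap\partial X$.

\medskip

Such points $\eta$ form a neighborhood of $\xi$ in $\partial X$. Since $\xi$ and $V$ are arbitrary, the claim implies that components of open subsets of $\partial X$ are open, which is local connectivity.

For each integer $n>\max\{t,\ell\}$, let $\gamma_n$ be the path
$$[\xi(n),\xi(t)]\cup[\xi(t),\eta(t)]\cup[\eta(t),\eta(n)].$$
For every $x$ on $\gamma_n$, the segment $[x_0,x]$ contains a point within $1$ of $\xi(t)$. So Lemma \ref{shadow}(1) gives $O(x,\sigma)\subset O(\xi(t),\sigma+1)\subset V$.

Let $P_n$ be the vertex set of a sequence following $\gamma_n$, and put $Y_n=F^n(P_n)$. If $g\in P_n$ and $x$ is a point of $\gamma_n$ within $\delta$ of $gx_0$, then the non-empty set $F^n(g)x_0$ lies in $O(x,\sigma)$ by Lemma \ref{close}. We conclude the following.
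\begin{enumerate}
\item[(a)] $Y_nx_0\subset V$.
\item[(b)] $Y_nx_0$ contains a point of $O(\xi(n),\sigma)$ and a point of $O(\eta(n),\sigma)$. By Lemma \ref{shadow}(2), these points converge to $\xi$ and to $\eta$ as $n\to\infty$.
\item[(c)] $Y_n$ is connected, by Lemma \ref{connected}, and its elements have length at least $n$.
\end{enumerate}
Let
$$Z=\bigcap_{j}\ \overline{\bigcup_{n\ge j}Y_nx_0}\ \subset\ \overline X.$$
This compact set lies in $V$ by (a) and contains $\xi$ and $\eta$ by (b). It lies in $\partial X$ by (c), since each $G_R$ is finite.

Suppose $Z$ is not connected. Then it is covered by two open subsets $U_1$ and $U_2$ of $\overline X$ which have disjoint closures and both meet $Z$. Say $\xi\in U_1$. For all sufficiently large $n$, the set $Y_nx_0$ lies in $U_1\cup U_2$ by compactness, and meets $U_1$ by (b). It meets $U_2$ for infinitely many $n$. So by (c), for infinitely many $n$ there are adjacent vertices $a_n,b_n\in Y_n$ with $a_nx_0\in U_1$ and $b_nx_0\in U_2$. Along a subsequence, $a_nx_0$ converges to a point of $Z\subset\partial X$. Since $d(a_nx_0,b_nx_0)\le\mu$, Lemma \ref{shadow}(3) shows that $b_nx_0$ converges to the same point along this subsequence. That point lies in the closures of both $U_1$ and $U_2$, a contradiction. Hence $Z$ is connected, which proves the claim and the theorem.
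\end{proof}

\end{document}
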